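\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}

\title[Jordan blocks beyond the peripheral spectrum]{Jordan blocks of endomorphisms beyond the peripheral spectrum}
\author{Claude}
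\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a surjective endomorphism of a normal projective variety or a compact K\"ahler manifold of dimension $d$, and write $\deg_i(f^n)\asymp\lambda_i^nn^{\mu_i}$. Hu and Jiang bounded the exponents $\mu_i$, which measure the Jordan blocks at the eigenvalues of maximal modulus. We show that in characteristic zero the numbers $\lambda_i,\mu_i$ control the Jordan blocks at every eigenvalue.

The largest Jordan block of $f^*$ in codimension $i$ has size exactly one plus the sum of the $i$ largest differences $\mu_j-\mu_{j-1}$, and hence at most $2i(d-i)+1$. In the K\"ahler case every block on $H^{p,q}$ has size at most $p(d-p)+q(d-q)+1$, whatever the entropy. These bounds are sharp. The whole action is diagonalizable if and only if all $\mu_i$ vanish, in particular when $(\lambda_i)_i$ is strictly log-concave. In arbitrary characteristic we prove that the $\mu_i$ are even, and symmetric on each maximal affine interval of $(\log\lambda_i)_i$.
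\end{abstract}

\maketitle

\section{Introduction}

The degrees of the iterates of an endomorphism see only the eigenvalues of largest modulus of its action on cycle classes. At zero entropy these are all the eigenvalues. At positive entropy most of the spectrum lies strictly inside the spectral circle, where positivity of cycles or currents gives no direct information on Jordan blocks. We show that degree growth nevertheless determines the extremal Jordan blocks throughout the spectrum.

We work in one of two settings, always with $d=\dim X\ge2$.
\begin{itemize}
\item[(P)] $X$ is a normal projective variety over an algebraically closed field $\mathbf k$, $f$ is a surjective endomorphism, and $h$ is an ample Cartier divisor class. We write $\N^i(X)$ for the complexified space of numerical dual classes of codimension $i$ \cite{FL17}.
\item[(K)] $X$ is a connected compact K\"ahler manifold, $f$ is a surjective holomorphic self-map, and $h$ is a K\"ahler class.
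\end{itemize}
In both cases
\[
\deg_i(f^n)\coloneqq(f^n)^*h^i\cdot h^{d-i}\asymp\lambda_i^nn^{\mu_i},
\]
where $\lambda_i$ is the $i$-th dynamical degree and $\mu_i+1$ is the largest size of a Jordan block on $\N^i(X)$, or on $H^{i,i}(X)$, with eigenvalue of modulus $\lambda_i$. An index $0<i<d$ is a \emph{break} if $\lambda_i^2>\lambda_{i-1}\lambda_{i+1}$. The breaks cut $[0,d]$ into the \emph{maximal affine intervals} of $(\log\lambda_i)_i$. Put $\Delta\mu_i=2\mu_i-\mu_{i-1}-\mu_{i+1}$. The main theorem of Hu and Jiang \cite[Theorem~1.2]{HJ26} says that on every maximal affine interval $[r,s]$,
\begin{equation}\label{eq:HJ}
\mu_r=\mu_s=0,\qquad 0\le\Delta\mu_i\le4\quad(r<i<s),\qquad \mu_i\le2(i-r)(s-i).
\end{equation}

\subsection{Jordan blocks at all eigenvalues}

\begin{definition}
The \emph{Jordan polygon} $J(T)\subset\bR^2$ of an invertible linear map $T$ is the convex hull of the points $(\log|\xi|,\pm(k-1))$, one pair for each Jordan block of $T$ with eigenvalue $\xi$ and size $k$. For $1\le j\le d$ put
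\[
\chi_j=\lambda_j/\lambda_{j-1},\qquad a_j=\mu_j-\mu_{j-1},\qquad z_j=(\log\chi_j,a_j).
\]
The \emph{$i$-th degree polygon} is
\[
\Pi_i=\conv\Bigl\{\sum_{j\in I}z_j: I\subseteq\{1,\dots,d\},\ |I|=i\Bigr\}.
\]
\end{definition}

\begin{theorem}[Jordan polygons]\label{thm:main}
Let $0\le i,p,q\le d$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item In setting \textnormal{(P)} with $\operatorname{char}\mathbf k=0$, one has $J(f^*|_{\N^i(X)})=\Pi_i$.
\item In setting \textnormal{(K)}, one has
\[
J(f^*|_{H^{i,i}(X)})=\Pi_i,\qquad J(f^*|_{H^{p,q}(X)})\subseteq\tfrac12(\Pi_p+\Pi_q).
\]
\end{enumerate}
\end{theorem}

The peripheral spectrum accounts only for the rightmost face of the Jordan polygon. Reading off the height of the polygon gives the following.

\begin{corollary}\label{cor:main}
Assume \textnormal{(K)}, or \textnormal{(P)} in characteristic zero. Let $\mu_i^*$ be the sum of the $i$ largest among $a_1,\dots,a_d$.
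\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Over all eigenvalues, the largest Jordan block of $f^*$ on $\N^i(X)$, or on $H^{i,i}(X)$, has size exactly $\mu_i^*+1$, and $\mu_i^*\le2i(d-i)$.
\item In setting \textnormal{(K)}, every Jordan block on $H^{p,q}(X)$ has size at most
\[
\tfrac12(\mu_p^*+\mu_q^*)+1\le p(d-p)+q(d-q)+1.
\]
\item The map $f^*$ is diagonalizable on $\bigoplus_i\N^i(X)$, or on $H^*(X,\bC)$, if and only if it is diagonalizable in codimension one, if and only if $\mu_i=0$ for all $i$. This holds whenever $\lambda_i^2>\lambda_{i-1}\lambda_{i+1}$ for all $0<i<d$.
\end{enumerate}
\end{corollary}

\begin{remark}
Hu and Jiang proved the bound in (1) for peripheral blocks, and the bound $p(d-p)+q(d-q)+1$ for zero-entropy automorphisms \cite[Theorem~1.2, Corollary~1.5]{HJ26}. Their work improved the zero-entropy estimates of Lo Bianco \cite{LB19} and Dinh--Lin--Oguiso--Zhang \cite{DLOZ22}. They point out in \cite[Remark~1.4]{HJ26} that their theorem leaves semisimplicity at the smaller eigenvalues undecided. Hu \cite{Hu26} has since extended the upper bound on $\mu_i$ to dominant rational and meromorphic maps, with precise asymptotics at breaks; these are again statements about the growth of degrees.

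The horizontal projection of Theorem~\ref{thm:main}(2) contains Dinh's bound $\sqrt{\lambda_p\lambda_q}$ for the spectral radius on $H^{p,q}$ \cite{Din05}. For threefold automorphisms, the moduli of the other eigenvalues are studied in \cite{LB19}. We know of no earlier bound in terms of $d$ alone for non-peripheral Jordan blocks in arbitrary dimension.
\end{remark}

\subsection{Parity and symmetry}

Our second result sharpens \eqref{eq:HJ} itself, in every characteristic.

\begin{theorem}[Parity and symmetry]\label{thm:parity}
Assume \textnormal{(K)}, or \textnormal{(P)} in any characteristic. On every maximal affine interval $[r,s]$,
\[
\mu_{r+j}=\mu_{s-j}\in2\bZ\qquad(0\le j\le s-r).
\]
In particular, $\Delta\mu_i\in\{0,2,4\}$ for $r<i<s$.
\end{theorem}

For zero-entropy automorphisms this is \cite[Corollary~1.3]{HJ26}. Parity fails for rational maps, since $(x,y)\mapsto(x,xy)$ has linear degree growth.

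\begin{remark}
Two questions remain open here. First, in positive characteristic we obtain Theorem~\ref{thm:main} only for smooth varieties whose numerical ring satisfies the hard Lefschetz theorem and the Hodge--Riemann relations. This includes all smooth surfaces and threefolds (Remark~\ref{rmk:charp}). Second, Theorem~\ref{thm:parity} completes the list of possible sequences $(\mu_r,\dots,\mu_s)$ for $s-r\le3$, but we do not complete it for longer intervals. For $s-r=4$ only $(0,4,6,4,0)$ is undecided; see Appendix~\ref{app}.
\end{remark}

\subsection{Proof strategy}

Write $f^*=RSU$ as a product of commuting elliptic, hyperbolic and unipotent parts. We want to estimate $S^\sigma U^t$ for independent real $\sigma$ and $t$. These operators are not induced by maps, and they need not preserve the ample cone. In Section~\ref{sec:packages} we therefore replace the ample cone by the connected component of $h$ in the set of all classes satisfying the Hodge--Riemann relations. This component is invariant by connectedness, and it is convex by a theorem of Kashiwara--Kawai \cite{KK87}.

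Classes in the larger cone are not represented by positive currents, so the usual comparison of norms with degrees is unavailable. Section~\ref{sec:mass} proves it by linear algebra. The construction is a Hermitian matrix variant of formal projective bundles and their Segre classes; for these, see Larson--Stapledon \cite{LS26} and Li--Zheng \cite{LZ26}.

Section~\ref{sec:splitting} shows that the volume form factors, up to bounded error, into one form for each maximal affine interval. This gives Theorem~\ref{thm:parity} and computes the degrees of $S^\sigma U^t$. Section~\ref{sec:applications} treats the geometric settings, using intersection cohomology for singular varieties. Appendix~\ref{app} discusses sharpness.

\section{Hodge--Lorentz and Lefschetz packages}\label{sec:packages}

\subsection{Hodge--Lorentz packages}

Following \cite{HJ26}, a \emph{Hodge--Lorentz package} $(V,\cC,Q)$ of degree $d\ge1$ consists of a finite-dimensional real space $V$, a nonempty open convex cone $\cC$, and a symmetric $d$-linear form $Q$ that is positive on $\cC^d$. For $d\ge2$ one requires that $Q(-,-,\omega_3,\dots,\omega_d)$ have positive index at most one for all $\omega_j\in\cC$. A \emph{dynamical} package includes a map $T\in\GL(V)$ that multiplies $Q$ by a scalar $\chi(T)$. In this paper we always require $T\cC=\cC$.

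Fix $h\in\cC$. With $\alpha^{[i]}$ denoting $i$ copies of $\alpha$, put
\[
D_i(\alpha,\beta)=Q(\alpha^{[i]},\beta^{[d-i]}),\qquad D_i(g)=D_i(gh,h),\qquad Q(\gamma)=Q(\gamma^{[d]}).
\]
Write $v\preceq w$ if $w-v\in\overline\cC$. If $\pm v_j\preceq w_j$ for all $j$, then $|Q(v_1,\dots,v_d)|\le Q(w_1,\dots,w_d)$. Hence $D_i(T^n)$ is comparable to the norm of the multilinear form
\begin{equation}\label{eq:forms}
Q_{i,n}(x_1,\dots,x_i;y_1,\dots,y_{d-i})=Q(T^nx_1,\dots,T^nx_i,y_1,\dots,y_{d-i}).
\end{equation}
As $n$ varies, these forms make up the orbit of one vector under an invertible linear map. So $D_i(T^n)\asymp\lambda_i^nn^{\mu_i}$ for some $\lambda_i>0$ and $\mu_i\in\bZ_{\ge0}$ independent of $h$. We define $\chi_j,a_j,z_j,\Pi_i$ as in the introduction.

We use three results from \cite[Theorem~2.10, Corollary~2.12, Theorem~4.7]{HJ26}. The relations \eqref{eq:HJ} hold in every dynamical package. For $\alpha,\beta\in\cC$, the sequence $(D_i(\alpha,\beta))_i$ is log-concave. Finally, if $B=Q(-,-,\omega_3,\dots,\omega_d)$ and all vectors lie in $\cC$, then
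\begin{equation}\label{eq:ptolemy}
\Bigl|\sqrt{B(v_1,v_2)B(v_3,v_4)}-\sqrt{B(v_1,v_4)B(v_2,v_3)}\Bigr|\le\sqrt{B(v_1,v_3)B(v_2,v_4)}.
\end{equation}

\subsection{Polarizing cones}

\begin{definition}
Let $W$ be a finite-dimensional real vector space. A \emph{Lefschetz space of dimension $n$ over $W$} is a finite-dimensional complex space $M=\bigoplus_{0\le p,q\le n}M^{p,q}$ with
\begin{itemize}
\item a nondegenerate Hermitian form $\langle\,,\rangle$ that pairs $M^{p,q}$ only with $M^{n-q,n-p}$;
\item a linear action of $W$ by commuting self-adjoint operators of bidegree $(1,1)$.
\end{itemize}
An element $\omega\in W$ \emph{polarizes} $M$ if, whenever $\ell=n-p-q\ge0$, the map $\omega^\ell\colon M^{p,q}\to M^{n-q,n-p}$ is bijective and
\[
(-1)^q\langle\omega^\ell m,m\rangle>0\qquad\text{for }0\ne m\in M^{p,q}\cap\ker\omega^{\ell+1}.
\]
The polarizing elements form an open semialgebraic set. Its finitely many connected components are the \emph{polarizing cones}.
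\end{definition}

The following facts are known.

\begin{theorem}\label{thm:known}
Let $\cU$ be a polarizing cone of $M$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The cone $\cU$ is convex.
\item Let $\ell=n-p-q\ge0$ and $\omega_1,\dots,\omega_{\ell+1}\in\cU$. If $0\ne m\in M^{p,q}$ and $\omega_1\cdots\omega_{\ell+1}m=0$, then $(-1)^q\langle\omega_1\cdots\omega_\ell m,m\rangle>0$.
\item If $\omega$ polarizes $M$ and $\omega'$ polarizes $M'$, then $\omega\otimes1+1\otimes\omega'$ polarizes $M\otimes M'$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Proposition~1.2.2]{KK87}; see also \cite[Proposition~3.11]{LZ26}. Given (a), part (b) is the mixed Hodge--Riemann theorem of \cite[\S4]{Cat08}, which rests on the descent lemma of \cite{CKS87}. To match the real setting of these references, regard each row $\bigoplus_jM^{p+j,q+j}$ as a real module of Hodge--Tate type with the form $\pm\operatorname{Re}\langle\,,\rangle$. Part (c) is the standard Clebsch--Gordan computation. Since (a) is central to our argument, we include a proof.

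\begin{proof}[Proof of \textnormal{(a)}]
Let $M_\ell=\bigoplus_{p+q=n+\ell}M^{p,q}$, and let $H$ act on $M_\ell$ by $\ell$. In fixed bases put
\[
\delta(\omega)=\prod_{\ell>0}\bigl|\det(\omega^\ell\colon M_{-\ell}\to M_\ell)\bigr|^{\ell}.
\]
This function is continuous on $W$. Where $\delta>0$, the primitive subspaces vary continuously and the forms on them are nondegenerate. Thus $\cU$ is a component of $\{\delta>0\}$.

For $\omega\in\cU$ take the $\mathfrak{sl}_2$-triple $(\omega,H,\Lambda)$. For $v\in W$ put $A=\frac12[v,\Lambda]$. The operator $A$ is skew-adjoint. It is the weight-zero vector in the adjoint $\mathfrak{sl}_2$-module generated by $v$, so it anticommutes with the Weyl element $w$. By the Hodge--Riemann relations, $\pm\langle w-,-\rangle$ is an inner product on each $M^{p,q}$, and $A$ is Hermitian for it. Since $[A,\omega]=v$, moving $\omega$ in the direction $v$ agrees to first order with conjugating by $e^{\epsilon A}$. Hence
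\[
\partial_v\log\delta=\tr(HA)=\tr(v\Lambda),\qquad
\partial_v^2\log\delta=\tr(v[A,\Lambda])=-2\tr(A^2)\le0.
\]
So $\delta\ge\min\{\delta(\alpha),\delta(\beta)\}$ on every segment $[\alpha,\beta]\subset\cU$. For fixed $\alpha$, the set of $\beta\in\cU$ with $[\alpha,\beta]\subset\cU$ is therefore closed in $\cU$. It is also open and nonempty, so it equals $\cU$.
\end{proof}

\subsection{Dynamical Lefschetz packages}

\begin{definition}\label{def:package}
A \emph{dynamical Lefschetz package} of dimension $d$ consists of the following data.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A Lefschetz space $M$ of dimension $d$ over a real space $V$ of operators, with $M^{0,0}=\bC\one\ne0$, and a polarizing element $h\in V$.
\item A bigraded algebra $\cA$ of operators on $M$, closed under adjoints and containing $V$ in its center, whose commutant $\cA'$ satisfies $\cA'\one=M$.
\item An element $T$ of the group $G$ of all bidegree-preserving $g\in\GL(M)$ that fix $\one$, normalize $\cA$ and $V$, and multiply $\langle\,,\rangle$ by a positive scalar $\chi(g)$.
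\end{enumerate}
\end{definition}

Let $\cU$ be the polarizing cone containing $h$, and put
\[
Q(v_1,\dots,v_d)=\langle v_1\cdots v_d\one,\one\rangle .
\]
Theorem~\ref{thm:known}(b) in bidegrees $(0,0)$ and $(1,1)$, together with (a), shows that $(V,\cU,Q)$ is a Hodge--Lorentz package. The group $G$ acts on $V$ by conjugation, and $g$ multiplies $Q$ by $\chi(g)$. It permutes the polarizing cones, so the stabilizer $G_\cU$ of $\cU$ has finite index and contains the identity component.

Write $T=RSU$ for the real Jordan decomposition. Thus $R$ and $S$ are semisimple, with eigenvalues of modulus one and positive eigenvalues respectively, $U$ is unipotent, and the three commute. Since $G$ is open in a real algebraic group, it contains the one-parameter groups $S^\sigma$ and $U^t$. Therefore
\begin{equation}\label{eq:flow}
S^\sigma U^t\in G_\cU\qquad\text{for all }\sigma,t\in\bR.
\end{equation}

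\section{A mass--norm comparison on polarizing cones}\label{sec:mass}

\subsection{Twisting by an operator}

Fix $p\ge q\ge1$. Let $E_{p,q}$ have basis $e_0,\dots,e_{p-1},e'_0,\dots,e'_{q-1}$, where $e_i$ has bidegree $(i,i)$ and $e'_j$ has bidegree $(p-q+j,j)$. Set
\[
\langle e_i,e_{p-1-i}\rangle=\langle e'_j,e'_{q-1-j}\rangle=1,
\]
and let all other pairings vanish. This is a Lefschetz space of dimension $p-1$, polarized by the shift along the two strings.

Let $M$ be a Lefschetz space over $V$, and let $x$ be an operator of bidegree $(p,q)$ commuting with $V$. Its adjoint $x^\dagger$ has bidegree $(q,p)$. On $M_x=M\otimes E_{p,q}$ define $\zeta$ to be the shift, except at the ends of the strings, where
\[
\zeta(m\otimes e_{p-1})=x^\dagger m\otimes e'_0,\qquad \zeta(m\otimes e'_{q-1})=xm\otimes e_0 .
\]
Then $\zeta$ is self-adjoint, has bidegree $(1,1)$, and commutes with $V$. So $M_x$ is a Lefschetz space over $V\oplus\bR\zeta$.

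For $\epsilon>0$, multiply $e_i$ by $\epsilon^{i-(p-1)/2}$ and $e'_j$ by $\epsilon^{j-(q-1)/2}$. This is an isometry, and for all $\omega\in V$ it identifies
\begin{equation}\label{eq:scale}
(M_x,\ \omega+\epsilon\zeta)\simeq(M_{\epsilon^{(p+q)/2}x},\ \omega+\zeta).
\end{equation}
Put $k=p+q-1$. Expanding $(\alpha+\zeta)^k$ for $\alpha\in V$ gives
\begin{equation}\label{eq:segre}
\begin{aligned}
\langle(\alpha+\zeta)^k(m\otimes e_0),m'\otimes e_0\rangle&=\tbinom kq\langle\alpha^qm,m'\rangle,\\
\langle(\alpha+\zeta)^k(m\otimes e'_0),m'\otimes e'_0\rangle&=\tbinom kp\langle\alpha^pm,m'\rangle,\\
\langle(\alpha+\zeta)^k(m\otimes e'_0),m'\otimes e_0\rangle&=\langle xm,m'\rangle .
\end{aligned}
\end{equation}

We call $x$ \emph{$\alpha$-bounded} if $\alpha+\zeta$ polarizes $M_{tx}$ for all $t\in[0,1]$. If $\alpha$ polarizes $M$, then every sufficiently small $x$ is $\alpha$-bounded, by Theorem~\ref{thm:known}(c) and openness.

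\subsection{The comparison}

Fix a dynamical Lefschetz package of dimension $d$.

\begin{lemma}\label{lem:CS}
Let $1\le q\le p\le d-1$ and $\alpha,\beta\in\cU$. Let $x\in\cA$ be $\alpha$-bounded of bidegree $(p,q)$, and let $y\in\cA'$ be $\beta$-bounded of bidegree $(d-q,d-p)$. Then
\[
|\langle x\one,y\one\rangle|^2\le C_d\,D_p(\alpha,\beta)\,D_q(\alpha,\beta),
\]
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
On $\widetilde M=M\otimes E_{p,q}\otimes E_{d-q,d-p}$ define $\zeta$ using $x$ and the second factor. Define $\eta$ in the same way using $y$ and the third factor, whose basis we denote by $\tilde e_i,\tilde e'_j$. Since $x,x^\dagger$ commute with $y,y^\dagger$, the operators $\zeta$ and $\eta$ commute. Thus $\widetilde M$ is a Lefschetz space of dimension $2d-2+p-q$ over $V\oplus\bR\zeta\oplus\bR\eta$.

We claim that $\alpha+\zeta$ and $\beta+\eta$ lie in the closure of one polarizing cone of $\widetilde M$. Let $O$ be the set of $(\omega,t,t')\in V\times\bR^2$ such that $\omega+\zeta+\eta$ polarizes the space built from $(tx,t'y)$. It is open. By Theorem~\ref{thm:known}(c) it contains the compact connected set
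\[
\Sigma=\{(\alpha,t,0):0\le t\le1\}\cup\{(\omega,0,0):\omega\in[\alpha,\beta]\}\cup\{(\beta,0,t'):0\le t'\le1\}.
\]
For small $\epsilon_0>0$, the union of the translates $\Sigma+(0,\epsilon,\epsilon)$ over $0<\epsilon<\epsilon_0$ is a connected subset of $O$ on which $t,t'>0$. By \eqref{eq:scale}, its image under
\[
(\omega,t,t')\longmapsto\omega+t^{2/(p+q)}\zeta+(t')^{2/(2d-p-q)}\eta
\]
consists of elements polarizing $\widetilde M$. The image is connected, so it lies in one polarizing cone. Letting $\epsilon\to0$ proves the claim.

Put $k=p+q-1$, $k'=2d-p-q-1$ and $\Omega=(\alpha+\zeta)^k(\beta+\eta)^{k'}$. We have $k+k'=2d-2$, and any product of $2d-1$ operators of bidegree $(1,1)$ kills $\widetilde M^{p-q,0}$. By Theorem~\ref{thm:known}(b) and the claim, $\langle\Omega-,-\rangle$ is positive semidefinite on $\widetilde M^{p-q,0}$. This space contains
\[
m_1=\one\otimes e'_0\otimes\tilde e_0,\qquad m_2=\one\otimes e_0\otimes\tilde e'_0.
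\]
Applying \eqref{eq:segre} in each of the two factors gives
\[
\langle\Omega m_1,m_1\rangle=\tbinom kp\tbinom{k'}{d-p}D_p(\alpha,\beta),\qquad
\langle\Omega m_2,m_2\rangle=\tbinom kq\tbinom{k'}{d-q}D_q(\alpha,\beta),
\]
and $\langle\Omega m_1,m_2\rangle=\langle x\one,y\one\rangle$. The lemma is now the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}[Mass--norm comparison]\label{prop:mass}
Let $0\le q\le p\le d$, with $p\le d-1$ or $q=0$. Uniformly for $g\in G_\cU$,
\[
\bigl\|g|_{\cA^{p,q}\one}\bigr\|^2\lesssim D_p(g)\,D_q(g).
\]
\end{proposition}

\begin{proof}
Suppose first that $q\ge1$. The algebra $\cA'$ is bigraded because $\cA$ is. Choose neighborhoods of $0$ in $\cA^{p,q}$ and $(\cA')^{d-q,d-p}$ consisting of $h$-bounded operators, and let $x$ and $y$ range over them.

The map $g\otimes1$ is a similitude from $M_{tx}$ to $M_{tgxg^{-1}}$ that commutes with $\zeta$. So $gxg^{-1}\in\cA$ is bounded with respect to $ghg^{-1}\in\cU$. Since $gxg^{-1}\one=gx\one$, Lemma~\ref{lem:CS} gives
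\[
|\langle gx\one,y\one\rangle|^2\le C_dD_p(g)D_q(g).
\]
The vectors $x\one$ and $y\one$ fill neighborhoods of $0$ in $\cA^{p,q}\one$ and $M^{d-q,d-p}$. Nondegeneracy of the pairing gives the assertion.

In particular $\|g|_{\cA^{p,p}\one}\|\lesssim D_p(g)$ for $0<p<d$. This bound also holds for $p=0,d$, where $g$ acts by $1$ and $\chi(g)$. Now let $q=0$. The form $\langle h^{d-p}-,-\rangle$ is an inner product on $M^{p,0}$. For fixed $x\in\cA^{p,0}$,
\[
\langle h^{d-p}gx\one,gx\one\rangle=\langle h^{d-p}g(x^\dagger x\one),\one\rangle\lesssim D_p(g).
\]
Since $D_0(g)$ is a positive constant, this finishes the proof.
\end{proof}

\section{From a splitting of the volume to Jordan polygons}\label{sec:splitting}

In \S\S\ref{sub:split}--\ref{sub:two}, $(V,\cC,Q,T)$ is any dynamical Hodge--Lorentz package of degree $d$.

\subsection{Splitting at the breaks}\label{sub:split}

For $\alpha\in\cC$, the \emph{slopes} $\nu_j(\alpha)=D_j(\alpha,h)/D_{j-1}(\alpha,h)$ form a nonincreasing sequence. Note that $\nu_j(T^nh)\asymp\chi_j^nn^{a_j}$.

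\begin{lemma}\label{lem:slopes}
Let $(V,\cC,Q_b)$ be Hodge--Lorentz packages whose degrees add up to $d$. Suppose that
\[
Q(h+c\alpha)\asymp\prod_bQ_b(h+c\alpha)
\]
uniformly for $c>0$ and for $\alpha$ in some subset of $\cC$. Then, uniformly on that subset, the slopes of $Q$ are termwise comparable to the nonincreasing rearrangement of all the slopes of the $Q_b$.
\end{lemma}

\begin{proof}
For any $\nu_1\ge\dots\ge\nu_d>0$, with constants depending only on $d$,
\[
\prod_j(1+c\nu_j)\asymp\max_i c^i\nu_1\cdots\nu_i,\qquad
\nu_1\cdots\nu_i\asymp\inf_{c>0}c^{-i}\prod_j(1+c\nu_j).
\]
The first relation gives $Q(h+c\alpha)\asymp Q(h)\prod_j(1+c\nu_j(\alpha))$, and likewise for each $Q_b$. The second recovers the slopes from this product.
\end{proof}

Call $\gamma\in\cC$ \emph{$K$-tame} if $T\gamma\preceq K\gamma$. Suppose $h$ is $K$-tame. If $g$ commutes with $T$ and preserves $\cC$, then $h+c\,gh$ is $K$-tame for every $c>0$.

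\begin{proposition}[Splitting]\label{prop:split}
For each maximal affine interval $b=[r,s]$ there is a dynamical package $(V,\cC,Q_b,T)$ of degree $s-r$ whose list $(z_j)_j$ is $(z_{r+1},\dots,z_s)$. For every $K$, these satisfy
\[
Q(\gamma)\asymp\prod_bQ_b(\gamma)\qquad\text{uniformly for $K$-tame }\gamma.
\]
\end{proposition}

\begin{proof}
By induction on the number of breaks, it suffices to split at one break $r$ into two packages with lists $(z_j)_{j\le r}$ and $(z_j)_{j>r}$. By \eqref{eq:HJ}, $D_r(T^n)\asymp\lambda_r^n$. So the forms $\lambda_r^{-n}Q_{r,n}$ of \eqref{eq:forms} converge along a subsequence to a form $L$ that is positive on $\cC^d$.

\emph{Step 1: $L$ is a product.}
Choose one of the first $r$ arguments and one of the last $d-r$, and freeze the others in $\cC$. For $x,x',y,y'\in\cC$, apply \eqref{eq:ptolemy} to $(T^nx,y,T^nx',y')$. The right-hand side is
\[
O\bigl(\sqrt{D_{r+1}(T^n)D_{r-1}(T^n)}\bigr)=o(\lambda_r^n),
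\]
as in the treatment of breaks in \cite{HJ26,Hu26}. In the limit, $L(x;y)L(x';y')=L(x;y')L(x';y)$. Thus all mixed differences of $\log L$ between the two groups of arguments vanish. Hence $L=Q'\otimes Q''$, where $Q'$ and $Q''$ are positive multiples of $L(-;h^{[d-r]})$ and $L(h^{[r]};-)$.

Both forms are limits of Hodge--Lorentz forms and are positive on $\cC$, so they define Hodge--Lorentz packages. Applying $T$ to all arguments multiplies $L$ by $\chi(T)$. Therefore $T$ multiplies each of $Q',Q''$ by a scalar. The scalar for $Q'$ is $\lambda_r$, because $L((T^jh)^{[r]};h^{[d-r]})\asymp\lambda_r^j$ uniformly in $j\ge0$.

\emph{Step 2: $Q'(\gamma)Q''(\gamma)\asymp Q(\gamma)$ for $K$-tame $\gamma$.}
The form $L$ lies in the finite-dimensional span of the $Q_{r,n}$, so it is a fixed finite linear combination of them. Tameness gives $D_r(T^n\gamma,\gamma)\le K^{nr}Q(\gamma)$, and the upper bound follows.

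For the lower bound we use the reverse Khovanskii--Teissier inequality and submultiplicativity, as in \cite{Xia15,Dan20}. Let $\alpha,\beta,\gamma\in\cC$ and $F(i,j)=Q(\alpha^{[i]},\gamma^{[j]},\beta^{[d-i-j]})$. Applying \eqref{eq:ptolemy} to $(\beta,\beta,\alpha,\gamma)$ gives
\[
F(i,j)F(i+1,j+1)\le4F(i+1,j)F(i,j+1).
\]
Multiplying over $0\le i<r$ and $0\le j<d-r$ yields
\[
Q(\beta)D_r(\alpha,\gamma)\le4^{r(d-r)}D_r(\alpha,\beta)D_r(\beta,\gamma).
\]
Taking $\alpha=T^{n+n'}\gamma$ and $\beta=T^n\gamma$, we see that
\[
u_n=4^{r(d-r)}D_r(T^n\gamma,\gamma)/Q(\gamma)
\]
is submultiplicative. Since $u_n^{1/n}\to\lambda_r$, Fekete's lemma gives $u_n\ge\lambda_r^n$ for all $n\ge1$. Hence $Q'(\gamma)Q''(\gamma)\ge4^{-r(d-r)}Q(\gamma)$.

\emph{Step 3: the lists.}
Lemma~\ref{lem:slopes} with $\alpha=T^nh$ shows that $(z_j)_j$ is the union of the lists of $Q'$ and $Q''$. By log-concavity, all three lists are lexicographically nonincreasing. The $r$ numbers $\chi_j$ belonging to $Q'$ have product $\lambda_r=\chi_1\cdots\chi_r$. Since $\chi_r>\chi_{r+1}$, they are the first $r$.
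\end{proof}

\subsection{Parity and two-parameter growth}\label{sub:two}

\begin{theorem}\label{thm:abstract-parity}
On every maximal affine interval $[r,s]$ one has $\mu_{r+j}=\mu_{s-j}\in2\bZ$. Consequently each $\Pi_i$ is symmetric about the horizontal axis.
\end{theorem}

\begin{proof}
As $\mu_r=0$, Proposition~\ref{prop:split} reduces us to the case where all $\chi_j$ equal one number $\chi$. For $n\in\bZ$ put $F_j(n)=\chi^{-jn}D_j(T^n)$. Then $F_j(n)>0$ and $F_j(-n)=F_{d-j}(n)$. Thus $F_j$ is an exponential polynomial of polynomial growth in both directions, so all its frequencies have modulus one. We may therefore write
\[
F_j(n)=n^e\bigl(u(n)+O(1/|n|)\bigr),
\]
where $e\in\bZ_{\ge0}$ and $u$ is a nonzero real trigonometric polynomial. The function $u$ is bounded and tends to zero in neither direction.

Letting $n\to+\infty$ gives $e=\mu_j$ and $\liminf u(n)>0$. Letting $n\to-\infty$ gives $e=\mu_{d-j}$ and $\liminf(-1)^eu(n)>0$. The Ces\`aro means of $u$ in the two directions agree, so $e$ is even.

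In the general case we get $a_{r+j}=-a_{s+1-j}$, so reflection in the horizontal axis permutes the $z_j$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $T=RSU$ be the real Jordan decomposition, and suppose that $S^\sigma U^t$ preserves $\cC$ for all real $\sigma,t$. Then, uniformly for $\sigma\in\bR$ and $t\ge1$,
\[
D_i(S^\sigma U^t)\asymp\max_{|I|=i}\prod_{j\in I}\chi_j^\sigma t^{a_j}.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:split} and Lemma~\ref{lem:slopes} with $\alpha=S^\sigma U^th$. This reduces us to proving $D_j(S^\sigma U^t)\asymp\chi^{j\sigma}t^{\mu_j}$ when all $\chi_j$ equal $\chi$.

For fixed vectors, $\chi^{-n}Q(T^nv,v_2,\dots,v_d)=O(F_1(n))$ has polynomial growth in both directions. So it vanishes if $v$ is an eigenvector of $S$ with eigenvalue different from $\chi$. Therefore
\[
D_j(S^\sigma U^t)=\chi^{j\sigma}P_j(t),
\]
where $P_j(t)=D_j(U^t)$ is a positive polynomial. The map $R=TS^{-1}U^{-1}$ preserves $\cC$, and its powers $R^n$, $n\in\bZ$, are bounded. Hence $C^{-1}h\preceq R^nh\preceq Ch$ for some $C$ and all $n$. Since $T^n=S^nU^nR^n$, we get $P_j(n)\asymp F_j(n)\asymp n^{\mu_j}$, as required.
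\end{proof}

\subsection{The abstract Jordan polygon}

\begin{theorem}\label{thm:abstract}
Consider a dynamical Lefschetz package with $T\in G_\cU$, and let $\Pi_i$ be the polygons of $(V,\cU,Q,T)$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item For $(p,q)$ as in Proposition~\ref{prop:mass}, one has $J(T|_{\cA^{p,q}\one})\subseteq\frac12(\Pi_p+\Pi_q)$.
\item Let $0<i<d$, and let $Z$ be a $T$-equivariant quotient of $\cA^{i,i}\one$ through which the functional $\langle h^{d-i}-,\one\rangle$ factors. Then $J(T|_Z)=\Pi_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\tau\in\bR$. For a polygon $P$, let $\phi(P)$ be the maximum of $\tau x+y$ over $(x,y)\in P$. Put $g_t=S^{\tau\log t}U^t$, which lies in $G_\cU$ by \eqref{eq:flow}. On any nonzero $T$-equivariant subquotient $Z$ of $M$, the Jordan normal form gives
\[
\|g_t|_Z\|\asymp t^{\phi(J(T|_Z))}\qquad(t\to\infty).
\]
On the other hand, Proposition~\ref{prop:two} gives $D_i(g_t)\asymp t^{\phi(\Pi_i)}$. By Proposition~\ref{prop:mass},
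\[
\phi\bigl(J(T|_{\cA^{p,q}\one})\bigr)\le\tfrac12\bigl(\phi(\Pi_p)+\phi(\Pi_q)\bigr).
\]
This holds for every $\tau$, and all the polygons are symmetric about the horizontal axis. So the support functions satisfy the same inequality in all directions, which proves (1).

In (2), the inclusion $J(T|_Z)\subseteq\Pi_i$ follows from (1). The reverse inclusion follows in the same way from
\[
D_i(g_t)=\langle h^{d-i}g_t(h^i\one),\one\rangle\lesssim\|g_t|_Z\|.\qedhere
\]
\end{proof}

\section{Applications to algebraic dynamics}\label{sec:applications}

Replacing $f$ by $f^m$ preserves the $\mu_i$, the breaks and the sizes of the Jordan blocks, and it multiplies the first coordinate of every polygon by $m$. Since $G_\cU$ has finite index in $G$, we may assume $T\in G_\cU$ in the packages below. In each of them $D_i(T^n)=\deg_i(f^n)$, so the abstract polygons $\Pi_i$ are those of $f$.

\subsection{Proof of Theorem~\ref{thm:main}}

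\begin{proof}[The K\"ahler case]
Take $M=H^*(X,\bC)$ and $V=H^{1,1}(X,\bR)$, with
\[
\langle m,m'\rangle=(\sqrt{-1})^{k^2}\int_Xm\wedge\overline{m'}\qquad(m\in H^k(X,\bC)).
\]
The class $h$ polarizes $M$ by the classical Hodge--Riemann relations. Let $\cA$ be the algebra of left multiplications. The adjoint of left multiplication by a homogeneous class $x$ is a scalar times left multiplication by $\bar x$. Right multiplications lie in $\cA'$, so $\cA'\one=M$. The pullback $T=f^*$ is a bigraded ring automorphism with $\chi(T)=\deg f$. This is a dynamical Lefschetz package with $\cA\one=M$.

Theorem~\ref{thm:abstract} gives the equality on $H^{i,i}$, the cases $i=0,d$ being trivial. It also gives the inclusion on $H^{p,q}$ when $q\le p\le d-1$ or $q=0$. Complex conjugation exchanges $p$ and $q$ and preserves Jordan polygons, so only $p=d$ remains. Put $z=\sum_jz_j=(\log\lambda_d,0)$. Then $\Pi_{d-i}=z-\Pi_i$, and Poincar\'e duality gives
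\[
J(f^*|_{H^{d,q}})=z-J(f^*|_{H^{0,d-q}})\subseteq z-\tfrac12(\Pi_0+\Pi_{d-q})=\tfrac12(\Pi_d+\Pi_q).\qedhere
\]
\end{proof}

\begin{proof}[The projective case]
Numerical groups do not change under extension of algebraically closed fields, so we may take $\mathbf k=\bC$. We use the following standard properties of the intersection cohomology $IH=IH^*(X,\bC)$ \cite{BBD82,Sai88,dCM05}.
\begin{itemize}
\item It is an $H^*(X)$-module with a nondegenerate invariant intersection form and a pure Hodge structure in each degree. The $i$-th Chern class of a vector bundle acts with bidegree $(i,i)$. The class $h$ satisfies hard Lefschetz and the Hodge--Riemann relations.
\item For a resolution $\pi\colon\widetilde X\to X$, there are graded $H^*(X)$-linear maps $\iota\colon IH\to H^*(\widetilde X)$ and $\varpi\colon H^*(\widetilde X)\to IH$ with $\varpi\iota=\mathrm{id}$ and $\iota(\one)=1$.
\end{itemize}
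Let $M=\bigoplus_pIH^{p,p}$, with the Hermitian intersection form. Let $\cA$ be the algebra of operators on $M$ generated by Chern classes of vector bundles, and let $V$ be the real span of the first Chern classes. The algebra $\cA$ is commutative and closed under adjoints. Let $\mathrm{pr}\colon IH\to M$ be the projection, which commutes with Chern classes. For $m\in M$, the operator
\[
m'\longmapsto\mathrm{pr}\,\varpi\bigl(\iota(m)\cup\iota(m')\bigr)
\]
lies in $\cA'$ and sends $\one$ to $m$. So $\cA'\one=M$.

A surjective endomorphism is finite. Hence $f_*IC_X$ is the intermediate extension of the local system $f_*\mathbf Q$ from a smooth dense open set over which $f$ is \'etale. The constant summand of this local system defines a pullback $f^*\colon IH\to IH$. It is a morphism of Hodge structures, it satisfies $f^*(am)=f^*a\cdot f^*m$ for $a\in H^*(X)$, and it multiplies the intersection form by $\deg f$. With $T=f^*|_M$ we obtain a dynamical Lefschetz package.

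The space $\N^i(X)$ consists of the polynomials of weight $i$ in Chern classes, modulo those vanishing on all $i$-cycles \cite{FL17}. If such a polynomial $a$ satisfies $a\one=0$, then $\pi^*a=\iota(a\one)=0$. Every cycle on $X$ is a rational combination of pushforwards of cycles on $\widetilde X$, so $a$ is numerically trivial. Thus $\N^i(X)$ is an equivariant quotient of $\cA^{i,i}\one$, and the degree against $h^{d-i}$ factors through it. Theorem~\ref{thm:abstract}(2) applies for $0<i<d$, and the cases $i=0,d$ are trivial.
\end{proof}

\begin{remark}\label{rmk:charp}
Let $X$ be smooth and projective in any characteristic, and suppose that $h$ polarizes the ring $M=\bigoplus_i\N^i(X)$. Grothendieck's standard conjectures predict this, and for $d\le3$ it follows from the Hodge index theorem. Taking $\cA$ to be $M$ acting on itself, Theorem~\ref{thm:abstract} gives $J(f^*|_{\N^i(X)})=\Pi_i$. Parts (1) and (3) of Corollary~\ref{cor:main} then hold for $X$ as well.
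\end{remark}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
In setting (P), the ample cone, the intersection form and $f^*$ form a dynamical Hodge--Lorentz package \cite[Example~2.6]{HJ26}. The map $f^*$ sends the ample cone onto itself, because a class is nef exactly when its pullback is. In setting (K), use the package $(V,\cU,Q,T)$ constructed above. In both cases apply Theorem~\ref{thm:abstract-parity} and \eqref{eq:HJ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The largest second coordinate in a Jordan polygon is the largest block size minus one. In $\Pi_i$ it is $\mu_i^*$. So (1) and (2) follow from Theorem~\ref{thm:main} once we bound $\mu_i^*$.

Let $|I|=i$. For a maximal affine interval $b=[r,s]$, put $d_b=s-r$ and $i_b=|I\cap(r,s]|$. By \eqref{eq:HJ}, the $a_j$ with $r<j\le s$ are nonincreasing, so any $i_b$ of them have sum at most $\mu_{r+i_b}\le2i_b(d_b-i_b)$. Hence
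\[
\sum_{j\in I}a_j\le2\sum_bi_b(d_b-i_b)\le2i(d-i).
\]

For (3), if all $\mu_i$ vanish then so do all $\mu_i^*$, and every block has size one. Conversely, if $f^*$ is diagonalizable in codimension one, then $\max_ja_j=\mu_1^*=0$. Since $\sum_ja_j=0$, all $a_j$ and all $\mu_i$ vanish. The last assertion follows from \eqref{eq:HJ}.
\end{proof}

\appendix

\section{Sharpness and examples}\label{app}

Let $E$ be an elliptic curve, and let $u_k$ be the automorphism of $E^k$ given by a unipotent Jordan block of size $k$. By \cite[Theorem~A.1]{HJ26}, the map $u_k$ has $\mu_j=2j(k-j)$. Over $\bC$, the map $u_d$ has a Jordan block of size $p(d-p)+q(d-q)+1$ on every $H^{p,q}$. So all the bounds in Corollary~\ref{cor:main} are attained. For an integer $n\ge2$, the isogeny $[n]\circ u_d$ attains them at positive entropy.

For a product of maps, Lemma~\ref{lem:slopes} applied to a product polarization shows that the list $(z_j)_j$ is the union of the lists of the factors. The list of $[n]\circ u_k$ is
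\[
\bigl(2\log n,\ 2(k+1-2j)\bigr),\qquad1\le j\le k.
\]
For example, take $f=[3]\times u_{d-1}$ on $E\times E^{d-1}$ with $d\ge3$. The index $1$ is a break and $\mu_1=0$, but $\mu_1^*=2d-4$. The largest block in codimension one has size $2d-3$ and is not peripheral. Thus a break at $i$ alone does not make the action in codimension $i$ diagonalizable.

Finally, \eqref{eq:HJ} and Theorem~\ref{thm:parity} leave only the following nonzero sequences $(\mu_r,\dots,\mu_s)$ with $s-r\le4$. Below each we give a map that realizes it.
\[
\begin{array}{ccc}
(0,2,0)&(0,2,2,0)&(0,4,4,0)\\
u_2&u_2\times u_1&u_3
\end{array}
\]
\[
\begin{array}{ccccc}
(0,2,2,2,0)&(0,2,4,2,0)&(0,4,4,4,0)&(0,6,8,6,0)&(0,4,6,4,0)\\
u_2\times u_1\times u_1&u_2\times u_2&u_3\times u_1&u_4&\text{unknown}
\end{array}
\]
Composing these maps with multiplications by distinct positive integers and taking products realizes any combination of the realized sequences, and of zero sequences, on consecutive intervals.

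\end{document}
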